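# The action dimension of products of Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

The *action dimension* $\operatorname{actdim}G$ is the least dimension of a contractible manifold on which $G$ acts properly discontinuously. Bestvina, Kapovich and Kleiner [BKK] introduced it together with a coarse lower bound $\operatorname{updim}G$, in which actions are replaced by uniform embeddings.

Let $G=BS(p,q)=\langle a,t\mid ta^pt^{-1}=a^q\rangle$ with $|p|\ne|q|$. Then $\operatorname{updim}G=3$, while every finite-index subgroup of $G$ has action dimension $4$ [KK]. For products, the results of [BKK] give (see [S])
$$3k=\operatorname{updim}G^k\le \operatorname{actdim}G^k\le 4k. \tag{1}$$

Schreve [S, Question 1.1] asked for the value of $\operatorname{actdim}G^k$, both for these groups and for the surface amalgams of [KK, HST]. He noted that it was open whether action dimension is strictly subadditive on such products. For amalgams with gluing degree divisible by $4$, he proved the lower bound $3k+1$. I know of no improvement on (1) for Baumslag–Solitar groups when $k\ge2$. Banerjee and Schreve [BS] recently extended the theorem of [KK] to Leary–Minasyan groups. Each of these lower bounds exceeds the coarse bound by one.

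Let $v_2$ denote the $2$-adic valuation.

**Theorem 1.** *Let $G=BS(p,q)$ with $1\le|p|<|q|$.*

* *(a) If $|p|=1$, then $\operatorname{actdim}G^k=3k$ for all $k\ge3$. In fact $G^k$ is the fundamental group of a compact smooth aspherical $3k$-manifold with boundary. Also $\operatorname{actdim}G^2\le7$.*
* *(b) If $|p|\ge2$ and $v_2(p)\neq v_2(q)$, then for all $k\geq 1$ every finite-index subgroup of $G^k$ has action dimension $4k$.*
* *(c) If $v_2(p)=v_2(q)$, then $3k\le\operatorname{actdim}G^k\le3k+2$ for all $k\geq 1$.*

Thus both ends of (1) occur. Action dimension is not additive, since $BS(1,2)$ has action dimension $4$ and its cube has action dimension $9$. Moreover, $\operatorname{actdim}-\operatorname{updim}$ is unbounded on torsion-free groups, even after passing to finite-index subgroups.

The theorem determines $\lim_k\frac1k\operatorname{actdim}G^k$ in every case. It does not give the exact value for $k=2$ in (a), or for $|p|\geq 2$ and $k\ge2$ in (c).

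**Theorem 2.**

* *(a) Let $L=\mathbb Z^d$ and $A\in GL_d(\mathbb Q)$. Let $L'$ and $AL'$ be proper finite-index subgroups of $L$, and put $G=\langle L,t\mid txt^{-1}=Ax,\ x\in L'\rangle$. If some eigenvalue of $A$ in $\overline{\mathbb Q}_2$ is not a unit, then every finite-index subgroup of $G^k$ has action dimension at least $(d+3)k$.*
* *(b) Let $\alpha,\beta$ be essential simple closed curves on closed orientable hyperbolic surfaces $S,S'$, and let $G=\pi_1S*_{\alpha^p=\beta^q}\pi_1S'$ with $p,q\geq1$. If $4\mid q$, or if $q$ is even and $\beta$ separates, then $\operatorname{actdim}G^k=4k$.*

Part (b) replaces Schreve's bound $3k+1$ by the exact value. In (a), take $A=\left(\begin{smallmatrix}0&-1\\1&1/2\end{smallmatrix}\right)$. By [LM], $G$ acts geometrically on the product of a tree with $\mathbb E^2$. So $G^k$ is a torsion-free CAT(0) group whose visual boundary embeds in $S^{4k-1}$, yet all its finite-index subgroups have action dimension at least $5k$. The gap of one found in [BS] becomes arbitrarily large.

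**Method.** The argument of [BS], following [KK], has two ingredients. In codimension one, each tripod in the Bass–Serre tree acquires an orientation, and these orientations form a cyclic order. A vertex group acts on the tree through an infinite profinite group, and so cannot preserve that order.

We carry both ingredients to higher codimension. In §2, each factor in which a tripod is suitably reflected costs one dimension. In §3, cyclic orders are averaged over groups of odd order. In §§4–7, the profinite action is used to kill obstructions. There we build the boundary of a manifold from an equivariant Moore space for the dualizing module, as Avramidi [A] did rationally.

## 2. Reflected tripods

In this section cohomology has coefficients in $\mathbb F_2$. Let $Y$ be the union of three closed rays, called legs, with a common origin. Let $\iota$ be the isometry exchanging two legs. Given $Z\cong\mathbb Z^d$ and a surjection $\chi:Z\to\mathbb Z/2$, let $Z$ act on $Y\times\mathbb R^d$ by $c(y,s)=(\iota^{\chi(c)}y,s+c)$.

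**Proposition 3.** *Let $X$ be the universal cover of a finite $K(G,1)$, with a proper invariant metric, and let $Z\le G$. Suppose that:*

1. *the restriction $H^j(G)\to H^j(Z)$ is zero for $j>0$;*
2. *there is a $Z$-equivariant map $\varphi:Y\times\mathbb R^d\to X$ with $d(\varphi(y,s),\varphi(y',s'))\ge d(y,y')$ whenever $y,y'$ lie on different legs.*

*Then $\operatorname{actdim}G^k\ge(d+3)k$.*

*Proof.* Let $G^k$ act properly, hence freely, on a contractible $m$-manifold $W$. We may assume that $m\ge2$ and $\partial W=\emptyset$.

By duality, the space $C$ of ordered pairs of distinct points of $W$ has the cohomology of $S^{m-1}$. The group $G^k\times\mathbb Z/2$ acts freely on $C$. The generator of $H^{m-1}(C)$ transgresses to a class $e$ of degree $m$ in
$$H^*(G^k\times\mathbb Z/2)=H^*(G^k)[u].$$
The restriction of $e$ to $\mathbb Z/2$ is nonzero, because $C/(\mathbb Z/2)$ is finite-dimensional. By hypothesis 1, its restriction to $Z^k\times\mathbb Z/2$ is therefore $u^m$. Hence
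$$u^m=0\quad\text{on }C/(Z^k\times\mathbb Z/2).\tag{2}$$

Identify $\mathbb R^2$ with $\{z\in\mathbb R^3:\sum z_i=0\}$. Define $\gamma(z)\in Y$ to lie on the leg indexed by a largest coordinate, at distance from the origin equal to the largest coordinate minus the middle one. The map $\gamma$ is continuous and intertwines a reflection with $\iota$. The points $\gamma(z)$ and $\gamma(-z)$ lie on different legs, at distance $\max z_i-\min z_i$.

Choose an equivariant map $h:X^k\to W$ and put $f=h\circ\varphi^k$. For $b,v\in\mathbb R^{dk}$ and $z\in(\mathbb R^2)^k$, consider the pair
$$\bigl(f(\gamma(z),b+v),\ f(\gamma(-z),b-v)\bigr),$$
with $\gamma$ applied in each factor.

By properness and cocompactness, the fibres of $h$ have uniformly bounded diameter. So if the two points coincide, hypothesis 2 bounds $|z|$. The same argument, applied to the cocompact $Z^k$-action on $(\text{a closed ball in }Y^k)\times\mathbb R^{dk}$, then bounds $|v|$. Thus the pair lies in $C$ whenever $(z,v)$ lies on a sufficiently large sphere.

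Dividing by $Z^k\times\mathbb Z/2$ gives a map $\mathbb P(\xi)\to C/(Z^k\times\mathbb Z/2)$. Here $\xi$ is a bundle of rank $N=(d+2)k$ over the torus $\mathbb R^{dk}/Z^k$. It is the sum of a trivial bundle and $k$ line bundles, whose classes $x_1,\dots,x_k$ are the copies of $\chi$. The class $u$ pulls back to the tautological class.

The fibre integral of $u^{N-1+k}$ is the degree $k$ part of $w(\xi)^{-1}=\prod(1+x_i)$, namely $x_1\cdots x_k\ne0$. By (2), $m\ge N+k$. ∎

**Proof of Theorem 2(a).** Let $T$ be the Bass–Serre tree. Let $L$ act on $\mathbb R^d$ by translations and $t$ by $A$. Then $G$ acts freely, properly and cocompactly on $X=T\times\mathbb R^d$. Choose an invariant length metric for which $X\to T$ is $1$-Lipschitz.

Every finite-index subgroup of $G^k$ contains $H^k$ for some finite-index $H\le G$. Put $M=2(H\cap L)$, and let $M_j$ be the stabilizer in $M$ of the vertex $t^jL$. Then $A^{-j}M_j\subset L$.

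Suppose that all the indices $[M_j:M_{j+1}]$ and $[M_{-j}:M_{-j-1}]$, for $j\ge1$, were odd. Then $A^{\mp j}(M_{\pm1}\otimes\mathbb Z_2)\subset\mathbb Z_2^d$ for all $j\geq1$. The positive and negative powers of $A$ would be $2$-adically bounded, contrary to hypothesis.

So some index is even. Hence there are consecutive vertices $v',v,w$ and a finite-index subgroup $Z\le M$ that fixes $v'$ and $v$ and has an orbit $\{w,w'\}$ of size two. Let $\chi$ describe the action on this orbit.

The stabilizer of any edge of $T$ fixes a line through that edge. Indeed, at either endpoint there is another edge with the same stabilizer, because $L$ is abelian and $L',AL'$ are proper. Choose a ray from $v$ through $v'$ fixed by $Z$, and a ray from $v$ through $w$ fixed by $\ker\chi$. Together with the translate of the second ray, these form a tripod $Y$. The inclusion $Y\times\mathbb R^d\subset X$ satisfies hypothesis 2.

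Restriction from $H\cap L$ to $2(H\cap L)$ vanishes in positive degrees, so hypothesis 1 holds for $H$. Apply Proposition 3 to $H$. ∎

The case $d=1$, together with (1), proves Theorem 1(b).

**Proof of Theorem 2(b).** Rescale the surfaces and join the geodesics $\alpha^p,\beta^q$ by a flat cylinder. The universal cover $X$ is a CAT(0) tree of planes and strips. Let $\ell$ be the axis of $\beta$ in its plane, and let $Z=\langle\beta^{q/2}\rangle$. The generator of $Z$ vanishes in $H_1(G;\mathbb F_2)$, which gives hypothesis 1.

Consider three half-planes bounded by $\ell$. The first lies in the plane of $\ell$. The second consists of a strip attached along $\ell$, followed by a half-plane in the adjoining plane. The third is the translate of the second by $\beta^{q/2}$. The line $\ell$ separates them from one another. Parametrizing them by rays perpendicular to $\ell$ gives hypothesis 2.

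So $\operatorname{actdim}G^k\ge4k$. The reverse inequality holds because $G^k$ has a finite classifying space of dimension $2k$ [BKK]. ∎

## 3. Averaging cyclic orders

We use Harris's immersion theorem [H]; see also [Sk].

> Let $K$ be a compact polyhedron, and let $2m\ge3(\dim K+1)$. Suppose that a neighbourhood of the diagonal in $K\times K$ admits a map $g$ to $\mathbb R^m$ that satisfies $g(y,x)=-g(x,y)$ and vanishes only on the diagonal. Then $K$ admits a PL immersion in $\mathbb R^m$.

**Proof of Theorem 1(c).** Let $K=(T\times\mathbb R)/G$. We construct such a map $g$ for $K$, with values in $\mathbb R^3$. Its $k$-fold product is then such a map for $K^k$, with values in $\mathbb R^{3k}\subset\mathbb R^{3k+2}$. So $K^k$ immerses in $\mathbb R^{3k+2}$, and an immersed regular neighbourhood is the required aspherical manifold.

Put $\nu=v_2(p)=v_2(q)$. The element $a$ acts on the star of radius $1/3$ about its fixed vertex through a finite cyclic group $C'\times C''$, where $|C'|=2^\nu$ and $|C''|$ is odd. The group $C'$ permutes the legs freely. So the star embeds in $\mathbb C$ with $C'$ acting by rotations. For distinct points of the star, put
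$$\gamma(x,y)=\prod_{h\in C''}\frac{hx-hy}{|hx-hy|}\in S^1.$$
Then $\gamma(y,x)=-\gamma(x,y)$, and $\gamma(ax,ay)=\omega\gamma(x,y)$ with $\omega$ of order $2^\nu$.

Define $\chi:G\to O(2)$ by $\chi(a)=\omega$, with $\chi(t)$ the identity if $pq>0$ and a reflection otherwise. Extend $\gamma$ equivariantly to all the stars.

Next extend it to all pairs with $0<d(x,y)<1/10$. On one edge $[0,1]$, the pairs with $x<y<x+1/10$ form a strip. There $\gamma$ is prescribed on two disjoint closed convex subsets, so it extends over the strip. Now use antisymmetry and equivariance, noting that edge stabilizers lie in $\ker\chi$.

Let $\lambda:G\to\mathbb R^\times$ be given by $\lambda(a)=1$ and $\lambda(t)=q/p$. The flat bundle over $K$ with holonomy $\rho=\chi\oplus\lambda$ is isomorphic to the one with holonomy $\chi\oplus\operatorname{sign}\lambda$ in $SO(3)$. The latter representation lifts to $\mathrm{Spin}(3)$. Indeed, $p/2^\nu$ and $q/2^\nu$ are odd, so a lift of the image of $a$ has equal, central $p$-th and $q$-th powers. Since $\dim K=2$, the bundle is trivial.

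Thus there is a continuous $\tau:T\times\mathbb R\to GL_3(\mathbb R)$ with $\tau(hw)=\tau(w)\rho(h)^{-1}$ for $h\in G$. For nearby points $(x,s),(y,s')$ with midpoint $w$, put
$$g\bigl((x,s),(y,s')\bigr)=\tau(w)\bigl(d(x,y)\gamma(x,y),\ s-s'\bigr),$$
where the first entry is $0$ if $x=y$. This map is invariant, antisymmetric, and zero only on the diagonal. It descends to the required map for $K$. ∎

## 4. Weights

The rest of the paper proves Theorem 1(a). Fix $|n|\ge2$ and $k\ge2$, and write
$$\Gamma=BS(1,n)^k=\Lambda\rtimes\Pi,\qquad \Lambda=\mathbb Z[1/n]^k,\qquad\Pi\cong\mathbb Z^k.$$
Put $O=\prod_{\ell\mid n}\mathbb Z_\ell$, the product being over primes, and $V=O[1/n]^k$. Then $\Gamma$ lies in the locally compact group $\mathcal G=V\rtimes(\Pi\times O^\times)$, where $O^\times$ acts by scalars. A $\mathcal G$-module is *smooth* if every element has open stabilizer.

The Bass–Serre tree of $BS(1,n)$ has boundary $O[1/n]\cup\{\infty\}$. Thus $H^1_c(T)$, the locally constant functions on $\partial T$ modulo constants, is $C_c(O[1/n],\mathbb Z)$. Since $\Gamma$ acts freely and cocompactly on $(T\times\mathbb R)^k$, it is a duality group of dimension $2k$ with dualizing module
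$$D=C_c(V,\mathbb Z),$$
twisted by a sign character of $\Pi$ if $n<0$. This is a free abelian group and a smooth $\mathcal G$-module.

Cap product with a generator $[\Gamma]\in H_{2k}(\Gamma;D)\cong\mathbb Z$ gives the duality and inverse duality isomorphisms [Bi, §9]
$$H^j(\Gamma;P)\cong H_{2k-j}(\Gamma;D\otimes P),\qquad H^j(\Gamma;\operatorname{Hom}(D,P))\cong H_{2k-j}(\Gamma;P).\tag{3}$$
In particular, the natural injection $P\to\operatorname{Hom}(D,D\otimes P)$ is an isomorphism on cohomology, so
$$H^*\bigl(\Gamma;\operatorname{Hom}(D,D\otimes P)/P\bigr)=0.\tag{4}$$

Let $\Psi\subset O^\times$ be the monoid of positive integers prime to $n$. For $c\in\Psi$, the group $c\Gamma c^{-1}=c\Lambda\rtimes\Pi$ has finite index in $\Gamma$. Restriction to it, followed by conjugation by $c^{-1}$, defines commuting operators $\psi_c$ on the cohomology of $\Gamma$ with coefficients in any $\mathcal G$-module. On homology, define $\psi_c$ by using transfer in place of restriction. Put $\psi=\psi_{|n|+1}$.

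A $\Psi$-module has *weight $w$* if each element $x$ satisfies $\psi_cx=c^wx$ for all $c$ sufficiently close to $1$ in $O$, depending on $x$. It is *weighted* if it has a finite filtration whose quotients have integer weights $w\ge0$. It is *positive* if these weights can all be taken to be at least $1$. Both classes are closed under submodules, quotients and extensions.

**Lemma 4.** *Let $H$ be weighted and $x\in H$.*

1. *If $x$ is torsion, then $\mathbb Z[\psi]x$ is finite.*
2. *If $H$ is positive and the $\psi$-orbit of $x$ is finite, then $x$ is torsion.*
3. *If $H$ is positive and $x$ has finite order prime to $n$, then $\psi_cx=0$ for some $c$.*

*Proof.* Suitable powers of $|n|+1$ tend to $1$ in $O$. Descending the filtration shows that $x$ is killed by a product of operators $\psi^e-(|n|+1)^{ew}$ with $e\geq1$. This is a monic polynomial in $\psi$, which gives 1. In the positive case its roots have modulus greater than $1$, which gives 2. For 3, choose $c$ close to $1$ in $O$ and divisible by the order of $x$. Then $\psi_c$ moves $x$ down one step of the filtration. Repeat. ∎

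Call a nonnegatively graded complex $C$ of $\mathcal G$-modules *good* if:

* $H_j(\Gamma;C)$ is weighted for all $j$ and positive for $j<k$;
* $H_j(\Gamma;C\otimes^{\mathbf L}\mathbb Z/n)=0$ for $j<k$.

Modules are regarded as complexes in degree zero. By the hyperhomology spectral sequences, a complex is good if all its terms are good, or if all its homology modules are good.

**Lemma 5.** *If $P$ is smooth, then $D\otimes P$ is good, and $n$ acts invertibly on $H_j(\Gamma;D\otimes P)$ for $j<k$. The isomorphisms (3) commute with $\Psi$.*

*Proof.* As a $\Lambda$-module, $D$ is induced from the $\mathbb Z^k$-module $C(O^k,\mathbb Z)$. Shapiro's lemma and Poincaré duality for the torus give
$$H_b(\Lambda;D)\cong H^{k-b}(\mathbb Z^k;C(O^k,\mathbb Z))\cong\varinjlim_N H^{k-b}(n^N\mathbb Z^k;\mathbb Z),$$
where the transition maps are restrictions. This group is $\mathbb Z$ for $b=k$, and a free $\mathbb Z[1/n]$-module for $b<k$.

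Since $\Lambda/c\Lambda=\mathbb Z^k/c\mathbb Z^k$, transfer corresponds to restriction on the right. So $\psi_c$ acts by $c^{k-b}$. In particular $\psi_c[\Gamma]=[\Gamma]$, and (3) is equivariant by naturality of cap products.

Up to the sign character, $D\otimes P$ consists of the compactly supported locally constant functions $f:V\to P$. Since $P$ is smooth, we can replace $f$ by the function $v\mapsto(-v)\cdot f(v)$, where the dot is the action of the translation $-v$ on $P$. This identifies the diagonal $V$-action with the action on the variable alone, and it commutes with $\Pi\times O^\times$. Therefore
$$H_b(\Lambda;D\otimes P)\cong H_b(\Lambda;D)\otimes P,$$
with $\psi_c$ acting as $c^{k-b}$ times the action of $c^{-1}\in O^\times$ on $P$.

A cycle involves only finitely many elements of $P$. So row $b$ of the spectral sequence
$$H_a\bigl(\Pi;H_b(\Lambda;D)\otimes P\bigr)\Longrightarrow H_{a+b}(\Gamma;D\otimes P)\tag{5}$$
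has weight $k-b$. Finally, in degrees below $k$ the abutment depends only on the truncation $\tau_{<k}C_*(\Lambda;D\otimes P)$, on which multiplication by $n$ is a quasi-isomorphism. ∎

A *polynomial functor* will mean a functor $\Phi$ from finitely generated free abelian groups to abelian groups, with $\Phi(0)=0$ and with all sufficiently high cross-effects zero. We define $\Phi(D)$ as the colimit over finitely generated summands of $D$. It is a smooth module.

**Lemma 6.** *If $\Phi$ is a polynomial functor, then $\Phi(D)$ is good.*

*Proof.* Induct on the degree $d$. If $d=0$, then $\Phi=0$. Otherwise the $d$-th cross-effect is additive in each variable. It therefore has the form $U_1\otimes\dots\otimes U_d\otimes M$ for a module $M$ over the symmetric group $\Sigma_d$. The sum map $U^{\oplus d}\to U$ induces a natural map of complexes
$$C(U)=(U^{\otimes d}\otimes M)\otimes^{\mathbf L}_{\mathbb Z\Sigma_d}\mathbb Z\longrightarrow\Phi(U).$$

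Taking cross-effects is exact. The $d$-th cross-effect of $U^{\otimes d}\otimes M$ is the $\Sigma_d$-module induced from $U_1\otimes\dots\otimes U_d\otimes M$. So the displayed map is a quasi-isomorphism on $d$-th cross-effects, and the homology functors of its cone have degree less than $d$.

At $U=D$ the cone is therefore good. The terms of $C(D)$ are good by Lemma 5. The long exact sequence shows that $\Phi(D)$ is good. ∎

Say that a $\mathcal G$-module $Q$ has *level $\le l$* if, for every $j>l$, the group $H^j(\Gamma;Q)$ is positive and $n$-divisible, and $H^{j+1}(\Gamma;Q)$ has no $n$-torsion. The last two conditions together say that $H^j(\Gamma;Q\otimes^{\mathbf L}\mathbb Z/n)=0$. So level $\le l$ is preserved by extensions and by cokernels of injections. By (3) and Lemmas 5 and 6,
$$P,\quad \operatorname{Hom}(D,D\otimes P),\quad \operatorname{Hom}(D,\Phi(D))\quad\text{have level}\le k\tag{6}$$
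whenever $P$ is smooth and $\Phi$ is polynomial. Their cohomology is weighted in all degrees.

We need slightly more for one module.

**Lemma 7.** *Let $D_2=(D\otimes D)/\langle x\otimes y-(-1)^ky\otimes x\rangle$ and $Q=\operatorname{Hom}(D,D_2)$. Then $H^{k+1}(\Gamma;Q)$ has no $n$-torsion. Every element of $H^k(\Gamma;Q)\otimes\mathbb Q$ is fixed by a positive power of $\psi$.*

*Proof.* Let $N$ be the kernel of $D\otimes D\to D_2$. It is good by Lemma 6. Consider the exact sequence
$$H_{k-1}(\Gamma;N)\to H_{k-1}(\Gamma;D\otimes D)\to H_{k-1}(\Gamma;D_2)\to H_{k-2}(\Gamma;N).$$
The first group is $n$-divisible, the second is uniquely $n$-divisible, and the fourth has no $n$-torsion. So the third has no $n$-torsion. By (3), this is the first claim.

Rationally, $D_2$ is a summand of $D\otimes D$. The module $C_c(O[1/n],\mathbb Q)$ is torsion-free over $\mathbb Q[t^{\pm1}]$. Otherwise it would have a nonzero finite-dimensional invariant subspace. The support of that subspace would be a nonempty compact open set invariant under multiplication by $n$, which is impossible because this map rescales Haar measure.

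It follows that $D\otimes\mathbb Q$ is flat over $\mathbb Q\Pi$. So (5), with $P=D$, is rationally concentrated in the column $a=0$. Hence $H_k(\Gamma;D\otimes D)\otimes\mathbb Q$ has weight zero, which gives the second claim. ∎

## 5. A lifting lemma

Let $\mathcal X$ be a connected pointed space with $\pi_1\mathcal X$ identified with $\operatorname{Aut}(D)$. Let $\operatorname{Str}(\mathcal X)$ be the set of pointed homotopy classes of maps $B\Gamma\to\mathcal X$ that induce the given action on $D$.

Define $\psi_c$ on this set by precomposing with $\gamma\mapsto c\gamma c^{-1}$ and then moving the base point so as to conjugate back by $c^{-1}\in\operatorname{Aut}(D)$. This is an action of $\Psi$. For every class $\kappa$ with local coefficients, $(\psi_cs)^*\kappa=\psi_c(s^*\kappa)$. Call $s$ *tame* if its $\psi$-orbit is finite. Each $\psi_c$ preserves tameness.

We recall ordinary obstruction theory. Let $\mathcal X'\to\mathcal X$ have fibre $K(Q,i)$, where $i\ge2$, and Postnikov invariant $\kappa$. Then $s$ lifts if and only if $s^*\kappa=0$ in $H^{i+1}(\Gamma;Q)$. The group $H^i(\Gamma;Q)$ acts transitively on the lifts, and $\psi_c(s'+y)=\psi_cs'+\psi_cy$.

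**Lemma 8.** *Let $\mathcal X'\to\mathcal X$ have simply connected fibre whose $i$-th homotopy group has level $\le i-1$ for every $i\geq2$. If $s\in\operatorname{Str}(\mathcal X)$ is tame, then some $\psi_cs$ has a tame lift.*

*Proof.* Since $B\Gamma$ is finite-dimensional, it suffices to treat one Moore–Postnikov stage, with fibre $K(Q,i)$.

The obstruction $s^*\kappa$ has finite $\psi$-orbit, so it is torsion by Lemma 4. Its order is prime to $n$, because $H^{i+1}(\Gamma;Q)$ has no $n$-torsion. So some $\psi_c$ kills it. After applying a further power of $\psi$, we may assume that $s$ has a lift $s'$ and that $\psi^es=s$ for some $e\geq1$.

Write $\psi^es'=s'+y$ with $y\in H=H^i(\Gamma;Q)$. By Lemma 4, the class of $y$ in $H/(\psi^e-1)H$ is torsion. After applying another $\psi_c$, we may assume that it is killed by a power of $n$.

Since $H$ is $n$-divisible, $n^ay=(\psi^e-1)n^ax$ for some $a\geq0$ and $x\in H$. Replacing $s'$ by $s'-x$ makes $y$ torsion. The $\psi^e$-orbit of $s'$ then lies in the finite set $s'+\mathbb Z[\psi]y$. ∎

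## 6. Two desuspensions

Let $E$ be a wedge of $k$-spheres with $H_k(E)=D$. For $k\ge3$, put $r=k-1$ and let $F$ be a wedge of $r$-spheres with $H_r(F)=D$. Identify $E$ with the unreduced suspension $SF$, pointed at a pole.

Write $\operatorname{Aut}$ and $\operatorname{Aut}_*$ for the spaces of free and pointed self-equivalences. Suspension gives maps
$$\mathcal U=B\operatorname{Aut}(F)\longrightarrow\mathcal P=B\operatorname{Aut}_*(E)\longrightarrow\mathcal S=B\operatorname{Aut}(\Sigma^\infty E).$$
Each space has fundamental group $\operatorname{Aut}(D)$.

The homotopy category of wedges of spheres of a fixed dimension at least $2$ is equivalent to the category of free abelian groups. By Hilton's theorem, the homotopy groups of these wedges are polynomial functors. By exactness of cross-effects, so are the relative groups of $(\Omega^\infty\Sigma^\infty E,E)$ and $(\Omega\Sigma F,F)$.

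**Proposition 9.** *For every $\sigma\in\operatorname{Str}(\mathcal S)$, some $\psi_c\sigma$ has a tame lift to $\mathcal P$.*

*Proof.* For $i\ge2$ we have $\pi_i\mathcal S=\operatorname{Hom}(D,D\otimes\pi^s_{i-1})$. By (4), $H^i(\Gamma;\pi_i\mathcal S)\cong H^i(\Gamma;\pi^s_{i-1})$, which is finite. So $\operatorname{Str}(\mathcal S)$ is finite, and $\sigma$ is tame.

The $i$-th homotopy group of the fibre of $\mathcal P\to\mathcal S$ is
$$\operatorname{Hom}\bigl(D,\pi_{k+i}(\Omega^\infty\Sigma^\infty E,E)\bigr).$$
It vanishes for $i<k$. For $i=k$ it is the module $Q$ of Lemma 7, by the Hurewicz theorem and the identification $H_{2k}(\Omega^\infty\Sigma^\infty E)=D_2$. For $i>k$ it has level $\le k$ by (6). By Lemma 8, it is enough to find a tame lift to the first Moore–Postnikov stage $\mathcal P'\to\mathcal S$, whose fibre is $K(Q,k)$.

Multiplication by $-1$ is a natural automorphism of spectra. It gives a self-homotopy of the identity of $\mathcal S$ whose track is $-1\in\operatorname{Aut}(D)$. This central element therefore acts trivially on $H^*(\mathcal S;Q)$. But it acts on $Q$ by $-1$. So the Postnikov invariant $\kappa$ of $\mathcal P'$ satisfies $2\kappa=0$.

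Thus $\sigma^*\kappa$ is torsion. Its order is prime to $n$ by Lemma 7, and $H^{k+1}(\Gamma;Q)$ is positive. After applying some $\psi_c$, we may assume that $\sigma$ has a lift $s$ and that $\psi^e\sigma=\sigma$ for some $e\geq1$.

Pushing $\mathcal P'$ out along $2:Q\to Q$ gives a fibration with zero Postnikov invariant. Hence there is a class $\delta\in H^k(\mathcal P';Q)$ such that $(s+y)^*\delta=s^*\delta+2y$ for all $y$. By Lemma 7, we can replace $e$ by a multiple so that $(\psi^e-1)s^*\delta$ is torsion.

Write $\psi^es=s+y$. Then $2y=(\psi^e-1)s^*\delta$, so $y$ is torsion. By Lemma 4(1), $s$ is tame. ∎

For the second desuspension, let $MF\simeq\Omega\Sigma F$ be Milnor's free group on the pointed space $(F,x_0)$. Put $R_i=\pi_{r+i}(MF,F)$.

There is an equivalence $\operatorname{Map}_*(SF,SF)\simeq\operatorname{Map}_*(F,MF)$, obtained by evaluating on the loops that go up the meridian through $x$ and down the meridian through $x_0$. Under it, the suspension of a free map $f$ corresponds to
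$$x\longmapsto f(x)f(x_0)^{-1}.\tag{7}$$

Let $\mathcal F$ be the fibre of $\mathcal U\to\mathcal P$. The triple $\operatorname{Aut}_*(F)\subset\operatorname{Aut}(F)\subset\operatorname{Aut}_*(SF)$ gives an $\operatorname{Aut}(D)$-equivariant exact sequence
$$\pi_iF\xrightarrow{\hat\theta_i}\operatorname{Hom}(D,R_i)\to\pi_i\mathcal F\to\pi_{i-1}F\xrightarrow{\hat\theta_{i-1}}\operatorname{Hom}(D,R_{i-1}).\tag{8}$$
In particular $\mathcal F$ is $(r-1)$-connected, hence simply connected. Let $\theta_i:D\otimes\pi_iF\to R_i$ be the adjoint of $\hat\theta_i$.

**Lemma 10.** *The map $\theta_i$ is bijective for $i\le2r-2$ and surjective for $i=2r-1$.*

*Proof.* Assume $i\ge r$, since otherwise both groups vanish. For $\beta\in\pi_rF$ and $\alpha\in\pi_iF$, choose a family of maps $f_u:S^r\to F$, for $u\in I^i$, with $f_u(*)=\alpha(u)$ and with $f_u=\beta$ at the base point of $\partial I^i$. By (7), the class $\theta_i(\beta\otimes\alpha)$ is represented by the family $x\mapsto f_u(x)\alpha(u)^{-1}$.

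This construction is natural for all simply connected pointed spaces $F$. Its boundary in $\pi_{r+i-1}F$ is the connecting map of the evaluation fibration, which is the Whitehead product $\pm[\beta,\alpha]$ [Wh].

The James splitting identifies $MF/F$ stably with $\bigvee_{j\ge2}F^{\wedge j}$. We claim that
$$\theta_i(\beta\otimes\alpha)\ \text{ has image }\ \pm\beta\wedge\alpha\ \text{ in }\pi^s_{r+i}(MF/F).\tag{9}$$

By naturality we may take $F=S^r\vee S^i$, with $\beta,\alpha$ the inclusions. Both classes vanish when either sphere is collapsed. So they lie in the summand of mixed smash products, whose bottom dimension is $r+i$. It therefore suffices to compare them in homology.

The map $I^i\times I^r\to F\times F$ given by $(u,x)\mapsto(f_u(x),\alpha(u))$ sends $I^i\times\partial I^r$ to the diagonal $\Delta$, and sends $\partial I^i\times I^r$ to $F\times x_0$. It defines a class in
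$$H_{r+i}(F\times F,\ \Delta\cup (F\times x_0))\cong H_{r+i}(F\times F).$$
For reduced cohomology classes $a,b$ of $F$ we have $a\times b=(a\times1-1\times a)\smile(1\times b)$. The first factor is a class relative to $\Delta$, and the second is a class relative to $F\times x_0$. Pulling back to the cube shows that $a\times b$ evaluates to $\pm a(\beta)b(\alpha)$. So our class is $\pm\beta\times\alpha$. The map $(y,z)\mapsto yz^{-1}$ sends it to the Pontryagin product of $\beta$ and $\alpha$, up to sign. This proves (9).

Return to the wedge of $r$-spheres. For $i\le2r-1$,
$$\pi_{r+i}(MF/F)=\pi^s_{r+i}(MF/F)=D\otimes\pi_i^sF.$$
By the Blakers–Massey and Freudenthal theorems, the maps $R_i\to\pi_{r+i}(MF/F)$ and $\pi_iF\to\pi_i^sF$ are bijective for $i\le2r-2$ and surjective for $i=2r-1$. With (9), this proves the first assertion. It also reduces the second to showing that the kernel of $R_{2r-1}\to\pi_{3r-1}(MF/F)$ lies in the image of $\theta_{2r-1}$.

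By the computation of the first nonzero triad group [BM], this kernel is a natural quotient of $\pi_{2r}(MF,F)\otimes\pi_rF=D^{\otimes3}$. By naturality, it suffices to treat the third cross-effect of $R_{2r-1}$ for $F=S^r\vee S^r\vee S^r$.

By Hilton's theorem, $\pi_{3r-1}(MF)=\pi_{3r}(\Sigma F)$ has zero third cross-effect. So the boundary map embeds the third cross-effect of $R_{2r-1}$ in that of $\pi_{3r-2}F$. The latter is generated by the products $[\beta_a,[\beta_b,\beta_c]]$ of the three distinct inclusions. Up to sign, these are the boundaries of the elements $\theta_{2r-1}(\beta_a\otimes[\beta_b,\beta_c])$, which lie in the third cross-effect. ∎

**Proposition 11.** *If $k\ge3$ and $s\in\operatorname{Str}(\mathcal P)$ is tame, then some $\psi_cs$ lifts to $\mathcal U$.*

*Proof.* By Lemma 8, it suffices to show that $\pi_i\mathcal F$ has level $\le i-1$.

By (8), $\pi_i\mathcal F$ is an extension of a smooth module by the quotient of $\operatorname{Hom}(D,R_i)$ by a smooth submodule. So it has level $\le k$ by (6). This handles $i>k$.

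Let $i\le k$. Since $k\le2r-1$, Lemma 10 shows that $\hat\theta_{i-1}$ is injective and that $\theta_i$ is onto. Put $K=\ker\hat\theta_i$ and $P=\pi_iF/K$. Let
$$N=\ker(D\otimes P\to R_i)=\ker\theta_i/(D\otimes K).$$
Then $\pi_i\mathcal F=\operatorname{Hom}(D,R_i)/P$, and there is an exact sequence
$$0\to\operatorname{Hom}(D,N)\to\operatorname{Hom}(D,D\otimes P)/P\to\pi_i\mathcal F\to0.$$
By (4), $H^j(\Gamma;\pi_i\mathcal F)\cong H^{j+1}(\Gamma;\operatorname{Hom}(D,N))$.

If $i<k$, then $N=0$ by Lemma 10, and this cohomology vanishes. If $i=k$, note that $\ker\theta_i$ is the value of a polynomial functor and that $K$ is smooth. So $\operatorname{Hom}(D,N)$ has level $\le k$ by (6), and $\pi_k\mathcal F$ has level $\le k-1$. ∎

## 7. Proof of Theorem 1(a)

Let $N$ be a smooth regular neighbourhood of a finite model of $B\Gamma$ in $\mathbb R^d$, with $d$ large. By Poincaré duality, the pointed $\Gamma$-space $\widetilde N/\partial\widetilde N$ has reduced homology $D$, concentrated in degree $d-2k$. So the spectrum with $\Gamma$-action
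$$\Sigma^{3k-d}\Sigma^\infty(\widetilde N/\partial\widetilde N)$$
defines an element $\sigma\in\operatorname{Str}(\mathcal S)$. Each $\psi_c\sigma$ arises in the same way from a finite cover of $N$. Such a cover is again a compact framed aspherical manifold, with fundamental group $c\Gamma c^{-1}\cong\Gamma$.

For $k\ge3$, Propositions 9 and 11 therefore let us assume that $\sigma$ lifts to $\mathcal U$. We obtain a fibration $Y\to B\Gamma$ whose fibre is a wedge of $r$-spheres, $r=k-1$, with homology module $D$. For $k=2$, use Proposition 9 alone and forget the base point of $E$. This gives such a fibration with $r=2$.

In either case $r\ge2$. Put $m=2k+r+1$, so that $m=3k$ for $k\geq3$ and $m=7$ for $k=2$. Let $X\simeq B\Gamma$ be the mapping cylinder of $Y\to B\Gamma$.

*Finiteness.* We have $\pi_1Y=\Gamma$. The universal cover of $Y$ has only two nonzero homology modules, $\mathbb Z$ and $D$, and both have finite resolutions by finitely generated free $\mathbb Z\Gamma$-modules. So its chain complex is equivalent to a finite free complex. By Wall's finiteness theorem [W1], $Y$ has the homotopy type of a finite complex.

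*Duality.* For every $\Gamma$-module $P$,
$$H_j(X,Y;P)\cong H_{j-r-1}(\Gamma;D\otimes P),$$
compatibly with cap products. By (3), $(X,Y)$ is an oriented Poincaré pair of dimension $m$. Duality for $Y$ follows from that of the pair, since $\pi_1Y=\pi_1X$.

*A normal map.* The space $X/Y$ is the pointed homotopy orbit space of the unreduced suspension of the fibre. By construction,
$$\Sigma^\infty(X/Y)\simeq\Sigma^{m-d}\Sigma^\infty(N/\partial N).$$
The framing of $N$ lifts its fundamental class to stable homotopy. Hence the fundamental class of $(X,Y)$ lifts to $\pi^s_m(X/Y)$. By the Pontryagin–Thom construction, it is represented by a degree one normal map $(M,\partial M)\to(X,Y)$, where $M$ is a compact smooth stably framed $m$-manifold.

*Surgery.* The $\pi$–$\pi$ theorem states that a degree one normal map to a finite Poincaré pair $(X,Y)$ of dimension at least $6$, with $\pi_1Y\to\pi_1X$ an isomorphism, is normally bordant to a homotopy equivalence of pairs [W2, Theorem 3.3 and §17D]. We obtain a compact smooth $m$-manifold homotopy equivalent to $B\Gamma$.

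The group $\Gamma$ acts properly on the universal cover of its interior, so $\operatorname{actdim}\Gamma\le m$. Together with (1), this proves Theorem 1(a). ∎
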